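\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\rmc}{\mathrm{c}}
\newcommand{\calC}{\mathcal C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Partitions of inversion sets and their descents]{Partitions of inversion sets in Coxeter groups and their descents}
\author{Claude}
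\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A partition of an element $w$ of a Coxeter group is a set of elements whose left inversion sets are disjoint and have the left inversion set of $w$ as their union. Hohlweg and Pons conjectured that the number of right descents of $w$ is the sum of the numbers of right descents of its parts. We prove this for every Coxeter group, and separately for each conjugacy class of reflections. The proof moves a two-part partition into a proper parabolic subgroup by a translation that preserves descents up to a fixed set. To find such a translation, we show that in an irreducible group both parts can have full support only if the group is finite and the remaining positive roots lie in a proper parabolic subsystem. This gives a recursive classification of all two-part partitions. As applications, we extend the multiplicity one theorem of Francone and Ressayre to Kac--Moody flag varieties and prove a rigidity property of the Bruhat order.
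\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\emph{Partitions of inversion sets} arise in the study of the Belkale--Kumar product on the cohomology of a complete flag variety \cite{BK}. Let $(W,S)$ be a Coxeter system with positive roots $\Phi^+$. For $w\in W$, let $N(w)\subseteq\Phi^+$ be its left inversion set and $\Des_R(w)\subseteq S$ its right descent set. A \emph{partition of $w$} is a set $\{u_1,\ldots,u_k\}\subseteq W$ such that
\[
N(w)=N(u_1)\sqcup\cdots\sqcup N(u_k).
\]
When $N(w)=N(u)\sqcup N(v)$, we call the triple $(u,v;w)$ a \emph{bipartition}.

Left descents correspond to the simple roots in $N(w)$, so they are distributed among the parts. Right descents are not. In $\mathfrak S_3$, for example, $(s_1,s_2s_1;s_1s_2s_1)$ is a bipartition in which both parts have right descent set $\{s_1\}$. Hohlweg and Pons conjectured that the number of right descents is nevertheless additive.

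\begin{conjecture}[\cite{HP}]\label{conj:HP}
Let $(W,S)$ be any Coxeter system. If $\{u_1,\ldots,u_k\}$ is a partition of $w\in W$, then
\[
|\Des_R(w)|=|\Des_R(u_1)|+\cdots+|\Des_R(u_k)|.
\]
\end{conjecture}

They gave direct proofs in types $A$ and $B$. For finite Weyl groups, the identity is known from the geometric work of Francone and Ressayre \cite{FR}. That work proves the conjecture of Dimitrov and Roth \cite{DR} that the Schubert structure constant attached to a bipartition is $1$.

The structure of partitions has also been studied in finite type. Katth\"an \cite{Kat} treated the symmetric group by modular decomposition of graphs, a theory that goes back to Gallai \cite{Gal}. Dewji et al.\ \cite{DDMRWW} used inflations of permutations. Dimitrov et al.\ \cite{DGOPW} obtained a recursive description for all finite crystallographic root systems. To our knowledge, neither Conjecture~\ref{conj:HP} nor such a description was available for general infinite Coxeter groups.

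In this paper we establish both for all Coxeter groups. Our reduction step resembles an idea that Kim, Lee, and Oh \cite[Section 4]{KLO} used to classify certain $0$-Hecke modules. They showed that weak order intervals of $\mathfrak S_n$ with the same descent data differ by a translation, and they then studied an interval through a convenient translate. We translate a bipartition into a smaller parabolic subgroup while keeping track of descents. The main difficulty is to prove that a suitable translation exists, and for this we use a spectral argument.

In Section~\ref{sec:translation}, we introduce translations that preserve descents up to a fixed set. We show that a bipartition comes from a proper standard parabolic subgroup by such a translation whenever one of its parts has proper support (Proposition~\ref{prop:reduction}).

In Section~\ref{sec:full}, we treat the remaining case. For a bipartition $(u,v;w)$ in an irreducible Coxeter group, we prove that
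\[
\supp(u)=\supp(v)=S
\quad\Longrightarrow\quad
\text{$W$ is finite and $\supp(ww_0)\ne S$}
\]
(Theorem~\ref{thm:full}). Finiteness comes from writing the invariant bilinear form, up to congruence, as a sum of positive semidefinite forms attached to dihedral subgroups. The second assertion comes from the Perron--Frobenius theorem. Neither step uses the classification of Coxeter groups.

In Section~\ref{sec:classification}, we deduce that all bipartitions are generated by four elementary operations (Theorem~\ref{thm:classification}). We then prove Conjecture~\ref{conj:HP} in the stronger form
\[
|\Des_R(w)\cap\calC|=\sum_{i=1}^k|\Des_R(u_i)\cap\calC|,
\]
where $\calC$ is any union of conjugacy classes (Theorem~\ref{thm:HP}). We also characterize the elements that have a nontrivial bipartition (Corollary~\ref{cor:criterion}).

In Section~\ref{sec:applications}, we extend two results of \cite{FR} beyond finite Weyl groups. The first is a rigidity property of the Bruhat order (Theorem~\ref{thm:Bruhat}). The second is the multiplicity one theorem, which we obtain for the complete flag variety of every Kac--Moody group (Theorem~\ref{thm:Schubert}). Section~\ref{sec:further} records two questions.

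\section{Preliminaries}\label{sec:prelim}

A partition of $w$ lies in the standard parabolic subgroup generated by the letters of $w$. We therefore assume throughout that $S$ is finite. The identity of $W$ is denoted by $e$, the length function by $\ell$, and the Bruhat order by $\le$.

\subsection{Roots and inversion sets}

Let $V$ be the real vector space with basis $\Delta=\{\alpha_s\mid s\in S\}$. It carries the symmetric bilinear form $\ip{\alpha_s}{\alpha_t}=-\cos(\pi/m_{st})$, where $m_{st}$ is the order of $st$ and the value is $-1$ if $m_{st}=\infty$. Let $\Phi=W\Delta=\Phi^+\sqcup\Phi^-$ be the root system. Every root $\beta$ satisfies $\ip\beta\beta=1$, and its reflection is $s_\beta(z)=z-2\ip z\beta\beta$. Let $\hgt\in V^*$ be the sum of the coordinates in the basis $\Delta$. A root is positive exactly when its height is positive. Set
\[
N(w):=\Phi^+\cap w\Phi^-
\quad\text{and}\quad
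\Des_R(w):=\{s\in S\mid w\alpha_s\in\Phi^-\}.
\]
The \emph{support} $\supp(w)$ is the set of letters in a reduced word for $w$. For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$, let $\Delta_J:=\{\alpha_s\mid s\in J\}$, let $V_J$ be the span of $\Delta_J$, and let $\Phi_J:=\Phi\cap V_J$.

A set $X\subseteq\Phi^+$ is \emph{closed} if it contains every root that is a positive linear combination of two of its elements. We use the following standard facts. See \cite{BB,Hum} for the first three and \cite[Section 4]{Dyer} for the last.

\begin{enumerate}[label={\rm(F\arabic*)}]
\item If $s_1\cdots s_k$ is a reduced word for $w$, then $N(w)$ consists of the roots $s_1\cdots s_{j-1}\alpha_{s_j}$ for $1\le j\le k$. If $N(v)\subseteq N(w)$, then $N(w)=N(v)\sqcup vN(v^{-1}w)$.
\item The set $\Phi_J$ is the root system of $W_J$, and $W_J$ preserves the sign of every root outside $\Phi_J$. An element $x$ is the shortest element of $W_Jx$ if and only if $N(x)\cap\Phi_J=\emptyset$. If $w=w_Jx$ with such an $x$ and with $w_J\in W_J$, then $N(w_J)=N(w)\cap\Phi_J$.
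\item The group $W$ is finite if and only if the form is positive definite. In that case the longest element $w_0$ satisfies $w_0\Delta=-\Delta$ and $N(ww_0)=\Phi^+\setminus N(w)$. If $W$ is finite and irreducible, then $V$ is an irreducible representation. If $W$ is irreducible and the form is positive semidefinite but degenerate, then its radical contains a vector with all coordinates positive.
\item A finite set $X\subseteq\Phi^+$ is an inversion set if and only if both $X$ and $\Phi^+\setminus X$ are closed.
\end{enumerate}

\begin{lemma}\label{lem:span}
If $J=\supp(w)$, then $N(w)$ spans $V_J$, and the reflections $s_\beta$ with $\beta\in N(w)$ generate $W_J$.
\end{lemma}

\begin{proof}
The $j$th root in (F1) is $\alpha_{s_j}$ plus a linear combination of $\alpha_{s_1},\ldots,\alpha_{s_{j-1}}$. Its reflection is the conjugate of $s_j$ by $s_1\cdots s_{j-1}$. Both assertions follow by induction on $j$.
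\end{proof}

\subsection{Planes}

By a \emph{plane} we mean a two-dimensional subspace of $V$ spanned by roots. Two distinct positive roots lie in exactly one plane. For a finite set $X\subseteq\Phi^+$, define
\[
A_X:V\to V,\qquad A_Xz:=\sum_{\beta\in X}\ip z\beta\beta .
\]

\begin{lemma}\label{lem:plane}
Let $P$ be a plane containing exactly $m<\infty$ positive roots.
\begin{enumerate}[label={\rm(\arabic*)}]
\item The form is positive definite on $P$. The positive roots in $P$ can be listed as $\beta_1,\ldots,\beta_m$ so that the angle between $\beta_i$ and $\beta_j$ is $|i-j|\pi/m$.
\item The operator $A_{\Phi^+\cap P}$ acts on $P$ as the scalar $m/2$.
\item For every $w\in W$, the set $N(w)\cap P$ is an initial or a final segment of this list.
\end{enumerate}
\end{lemma}

\begin{proof}
Take distinct $\alpha,\beta\in\Phi^+\cap P$. The restriction of $s_\alpha s_\beta$ to $P$ permutes the finite spanning set $\Phi\cap P$, so it has finite order. It is not the identity, its determinant is $1$, and its trace is $4\ip\alpha\beta^2-2$. Hence $|\ip\alpha\beta|<1$, and $P$ is Euclidean.

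The set $\Phi\cap P$ consists of $2m$ unit vectors and is stable under its own reflections, so it is the vertex set of a regular $2m$-gon. The positive roots are the vertices in the half-plane $\hgt>0$. This proves (1). Part (2) follows because the doubled angles $2j\pi/m$ are equally spaced around the circle. For (3), the linear function $\beta\mapsto\hgt(w^{-1}\beta)$ changes sign at most once along an arc of angle less than $\pi$.
\end{proof}

Given a bipartition $(u,v;w)$, call a plane \emph{mixed} if it meets both $N(u)$ and $N(v)$.

\begin{lemma}\label{lem:mixed}
All positive roots in a mixed plane belong to $N(w)$. In particular, Lemma~\ref{lem:plane} applies to every mixed plane.
\end{lemma}

\begin{proof}
Suppose that $\alpha\in N(u)$, $\beta\in N(v)$, and $\gamma\in\Phi^+\setminus N(w)$ lie in one plane. They lie in an open half-plane, so one of them is a positive linear combination of the other two. It is not $\alpha$, because $\Phi^+\setminus N(u)$ is closed. It is not $\beta$, because $\Phi^+\setminus N(v)$ is closed. It is not $\gamma$, because $N(w)$ is closed. This is a contradiction.
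\end{proof}

\section{Translations that preserve descents}\label{sec:translation}

This section deals with bipartitions in which one part has proper support. The elements in the next definition are familiar from the work of Deodhar \cite{Deo} and of Brink and Howlett \cite{BH} on conjugate parabolic subgroups.

\begin{definition}
Let $J\subseteq S$. An element $x\in W$ is a \emph{$J$-translator} if $x^{-1}\Delta_J\subseteq\Delta$.
\end{definition}

For a $J$-translator $x$, we put $J':=x^{-1}Jx\subseteq S$. Then $x^{-1}$ maps $\Phi_J$ onto $\Phi_{J'}$ and preserves the signs of these roots. In particular, $x$ is the shortest element of $W_Jx=xW_{J'}$.

\begin{lemma}\label{lem:translation}
Let $x$ be a $J$-translator. For every $y\in W_J$,
\[
N(yx)=N(y)\sqcup N(x)
\quad\text{and}\quad
\Des_R(yx)=x^{-1}\Des_R(y)x\ \sqcup\ \Des_R(x).
\]
\end{lemma}

\begin{proof}
Write $yx=xy'$ with $y'\in W_{J'}$, and let $\beta\in\Phi^+$. If $\beta\in\Phi_J$, then $\beta\notin N(x)$, and $x^{-1}y^{-1}\beta$ has the sign of $y^{-1}\beta$. If $\beta\notin\Phi_J$, then $\beta\notin N(y)$ and $x^{-1}\beta\notin\Phi_{J'}$. By (F2), $(y')^{-1}x^{-1}\beta$ then has the sign of $x^{-1}\beta$. This proves the first equality.

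Now let $s\in S$. If $s\in J'$, then $x\alpha_s=\alpha_t$ with $t=xsx^{-1}\in J$. Thus $s\notin\Des_R(x)$, and $s\in\Des_R(yx)$ if and only if $t\in\Des_R(y)$. If $s\notin J'$, then $x\alpha_s\notin\Phi_J$, so $yx\alpha_s$ has the sign of $x\alpha_s$. This proves the second equality.
\end{proof}

\begin{remark}
The map $y\mapsto yx$ carries each left weak order interval of $W_J$ onto a left weak order interval of $W$. By the first equality, it adds the same set to every left descent set. Up to this fixed set, it is a descent-preserving isomorphism in the sense of \cite{KLO}. The second equality says that it has the same effect on right descents, once $J$ is identified with $J'$.
\end{remark}

\begin{proposition}\label{prop:reduction}
Let $(u,v;w)$ be a bipartition and $J=\supp(u)$. There is a $J$-translator $x$ such that $v=v_Jx$ and $w=w_Jx$. Moreover, $(u,v_J;w_J)$ is a bipartition in $W_J$.
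\end{proposition}

\begin{proof}
Let $x$ be the shortest element of $W_Jv$. Put $u':=v^{-1}w$ and $K:=\supp(u')$. By (F1), we have $vN(u')=N(u)$. Taking spans and using Lemma~\ref{lem:span}, we get $vV_K=V_J$. Hence $xV_K=V_J$, and so $x^{-1}\Phi_J=\Phi_K$.

Since $N(x)\cap\Phi_J=\emptyset$, the map $x^{-1}$ sends the positive roots of $\Phi_J$ onto those of $\Phi_K$. Comparing the extreme rays of the cones that they generate, we obtain $x^{-1}\Delta_J=\Delta_K$. Thus $x$ is a $J$-translator, and
\[
w=vu'=v_J(xu'x^{-1})x\in W_Jx .
\]
Finally, intersecting $N(w)=N(u)\sqcup N(v)$ with $\Phi_J$ gives $N(w_J)=N(u)\sqcup N(v_J)$.
\end{proof}

\begin{example}
In affine type $\widetilde A_2$, let $x=s_2s_1s_0s_2$ and $\delta=\alpha_0+\alpha_1+\alpha_2$. Then $x^{-1}\alpha_1=\alpha_0$, so $x$ is an $\{s_1\}$-translator. We have
\[
N(x)=\{\alpha_2,\ \alpha_1+\alpha_2,\ \alpha_2+\delta,\ \alpha_1+\alpha_2+\delta\}
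\]
and $N(s_1x)=\{\alpha_1\}\sqcup N(x)$. The right descent sets of $s_1$, $x$, and $s_1x=xs_0$ are $\{s_1\}$, $\{s_2\}$, and $\{s_0,s_2\}$, respectively.
\end{example}

\section{Bipartitions whose parts have full support}\label{sec:full}

Proposition~\ref{prop:reduction} gives no reduction when both parts have full support. This can happen. In $\mathfrak S_4$, the triple $(s_1s_3s_2,\,s_2s_1s_3;\,w_0)$ is an example. We first show that an irreducible group containing such a bipartition is finite, and then we analyze the finite case.

\subsection{A positive semidefinite form}

Fix a bipartition $(u,v;w)$. Define a bilinear form on $V^*$ by
\[
M(f,g):=\sum_{\alpha\in N(u)}\ \sum_{\beta\in N(v)}f(\alpha)\,\ip\alpha\beta\,g(\beta).
\]
The symmetry in the next lemma is an instance of the relations in Kohno's holonomy Lie algebra \cite{Koh}. We will also need the positivity.

\begin{lemma}\label{lem:M}
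The form $M$ is symmetric and positive semidefinite. If $M(f,f)=0$, then the set
\[
\Omega_f:=\{\pm\beta\mid\beta\in N(v),\ f(\beta)\ne0\}
\]
is stable under $s_\alpha$ for every $\alpha\in N(u)$.
\end{lemma}

\begin{proof}
Group the pairs $(\alpha,\beta)$ according to the plane that they span. This gives $M=\sum_PM_P$, where $P$ runs over the mixed planes.

Fix a mixed plane $P$ with $m$ positive roots. Let $A$ and $B$ be the restrictions of $A_{N(u)\cap P}$ and $A_{N(v)\cap P}$ to $P$. They are positive semidefinite self-adjoint operators on a Euclidean plane. By Lemmas~\ref{lem:plane} and~\ref{lem:mixed}, $A+B$ is the scalar $m/2$. Hence $A$ and $B$ commute, and $AB$ is self-adjoint and positive semidefinite. For $f\in V^*$, let $f_P\in P$ be the vector representing $f|_P$. Then
\[
M_P(f,g)=\ip{Af_P}{Bg_P}=\ip{f_P}{ABg_P}.
\]
This proves the first assertion. It also shows that $M(f,f)=0$ forces $ABf_P=0$ in every mixed plane.

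Assume that $M(f,f)=0$. Take $\alpha\in N(u)$ and $\beta\in N(v)$ with $f(\beta)\ne0$, and let $P$ be their plane. If $m=2$, then $s_\alpha\beta=\beta$. Suppose that $m\ge3$. We have $\ip{f_P}{Bf_P}\ge f(\beta)^2>0$, so $Bf_P$ is a nonzero vector in the kernel of $A$. Therefore $N(u)\cap P$ does not span $P$, that is, $N(u)\cap P=\{\alpha\}$.

The other $m-1\ge2$ positive roots of $P$ lie in $N(v)$, so $B$ is invertible. From $BAf_P=0$ we get $Af_P=0$, which means that $f(\alpha)=0$. Thus $s_\alpha\beta\in\pm N(v)$ and $f(s_\alpha\beta)=f(\beta)\ne0$.
\end{proof}

\begin{proposition}\label{prop:finite}
If $W$ is irreducible and $\supp(u)=\supp(v)=S$, then $W$ is finite.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:span}, both $N(u)$ and $N(v)$ span $V$. Hence
\[
\sum_{\alpha\in N(u)}f(\alpha)g(\alpha)
\quad\text{and}\quad
\sum_{\beta\in N(v)}f(\beta)g(\beta)
\]
are positive definite forms on $V^*$. Choose a basis $f_1,\ldots,f_n$ that is orthonormal for the first form and orthogonal for the second. Let $z_1,\ldots,z_n$ be the dual basis of $V$. There are numbers $\tau_i>0$ such that
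\[
\sum_{\alpha\in N(u)}f_i(\alpha)\alpha=z_i
\quad\text{and}\quad
\sum_{\beta\in N(v)}f_i(\beta)\beta=\tau_iz_i .
\]
Consequently $M(f_i,f_j)=\tau_j\ip{z_i}{z_j}$. Since $M$ is symmetric, $\ip{z_i}{z_j}=0$ whenever $\tau_i\ne\tau_j$. It follows that
\[
\ip{z_i}{z_j}=\frac{M(f_i,f_j)}{\sqrt{\tau_i\tau_j}}\qquad\text{for all $i,j$.}
\]
So the form on $V$ is congruent to $M$, and it is positive semidefinite by Lemma~\ref{lem:M}.

Suppose that it is degenerate. Then $M(f,f)=0$ for some $f\ne0$. The finite set $\Omega_f$ is nonempty because $N(v)$ spans $V$. It is $W$-stable by Lemmas~\ref{lem:M} and~\ref{lem:span}. Let $\beta\in\Omega_f$ have maximal height. Since $s\beta\in\Omega_f$, we have $\ip\beta{\alpha_s}\ge0$ for all $s\in S$. By (F3), the radical contains a vector $\sum_sc_s\alpha_s$ with all $c_s>0$. Pairing it with $\beta$ gives $\ip\beta{\alpha_s}=0$ for all $s$. This contradicts $\ip\beta\beta=1$. The form is therefore positive definite, and $W$ is finite.
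\end{proof}

\subsection{The finite case}

Until Theorem~\ref{thm:full}, we assume that $W$ is finite and irreducible. For an inversion set $N$, write $N^\rmc:=\Phi^+\setminus N$. This is again an inversion set.

\begin{definition}
The graph $\Gamma(N)$ has vertex set $N$. Two distinct roots of $N$ are adjacent if their plane meets $N^\rmc$.
\end{definition}

In type $A$, the components of $\Gamma(N)$ are Gallai's edge classes \cite{Gal}. A graph of this kind is also used in \cite{DGOPW}. We relate the components to the eigenvectors of $A_{N^\rmc}$. The way in which the Perron--Frobenius theorem enters is reminiscent of spectral seriation \cite{ABH}.

\begin{lemma}\label{lem:H}
There is a real symmetric matrix $H$, with rows and columns indexed by $N$, such that
\[
A_{N^\rmc}\beta=\sum_{\beta'\in N}H_{\beta\beta'}\,\beta'\qquad\text{for all $\beta\in N$.}
\]
For $\beta\ne\beta'$, the entry $H_{\beta\beta'}$ is negative if $\beta$ and $\beta'$ are adjacent in $\Gamma(N)$, and zero otherwise.
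\end{lemma}

\begin{proof}
Let $P$ be a plane meeting both $N$ and $N^\rmc$. Suppose that it has $m$ positive roots, of which $k$ lie in $N$, so that $1\le k\le m-1$. By Lemma~\ref{lem:plane}, there is a unit vector $p\in P$ with which these $k$ roots make the signed angles
\[
\phi_j=\Bigl(j-\frac{k+1}2\Bigr)\frac\pi m\qquad(1\le j\le k).
\]
In particular, $\ip\beta p>0$ for all $\beta\in N\cap P$. Put
\[
\sigma:=\sum_{j=1}^k\cos2\phi_j=\frac{\sin(k\pi/m)}{\sin(\pi/m)}>0 .
\]
The angles are symmetric about $0$, so $A_{N\cap P}z=\frac{k-\sigma}2z+\sigma\ip zpp$ for $z\in P$. Taking $z=p$ gives $p=\frac2{k+\sigma}\sum_{\beta'\in N\cap P}\ip{\beta'}p\beta'$. Combining these formulas with Lemma~\ref{lem:plane}(2), we obtain
\begin{equation}\label{eq:local}
A_{N^\rmc\cap P}\,\beta=\frac{m-k+\sigma}2\,\beta-\frac{2\sigma}{k+\sigma}\sum_{\beta'\in N\cap P}\ip\beta p\ip{\beta'}p\,\beta'
\end{equation}
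for $\beta\in N\cap P$. The coefficients in \eqref{eq:local} form a symmetric matrix indexed by $N\cap P$ whose off-diagonal entries are negative. Extend it by zero, and let $H$ be the sum of these matrices over all such planes $P$. For fixed $\beta\in N$, each root of $N^\rmc$ lies in exactly one plane through $\beta$. Hence $H$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:PF}
Let $D$ be a component of $\Gamma(N)$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $D$ spans $V$, then the least eigenvalue of $A_{N^\rmc}$ is simple, and it has an eigenvector $z$ with $\ip z\beta\ge0$ for all $\beta\in N$.
\item Let $z$ be an eigenvector of $A_{N^\rmc}$ with eigenvalue $\nu$. Suppose that the numbers $\ip z\beta$ for $\beta\in D$ are nonnegative and not all zero. Then every eigenvector of $A_{N^\rmc}$ with eigenvalue less than $\nu$ is orthogonal to $D$.
\end{enumerate}
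\end{lemma}

\begin{proof}
The matrix $H$ is block diagonal, with one irreducible block $H_E$ for each component $E$ of $\Gamma(N)$. Apply the Perron--Frobenius theorem to $tI-H_E$ for large $t$. It shows that the least eigenvalue $\mu_E$ of $H_E$ is simple and has an eigenvector $\varphi_E$ with positive entries.

For $z\in V$, let $z|_E$ denote the vector $(\ip z\beta)_{\beta\in E}$. Since $A_{N^\rmc}$ is self-adjoint, Lemma~\ref{lem:H} gives
\begin{equation}\label{eq:intertwine}
H_E(z|_E)=(A_{N^\rmc}z)|_E .
\end{equation}
Put $z_E:=\sum_{\beta\in E}\varphi_E(\beta)\beta$. This vector has positive height, and $A_{N^\rmc}z_E=\mu_Ez_E$ by the symmetry of $H$. Thus the least eigenvalue $\mu$ of $A_{N^\rmc}$ satisfies $\mu\le\mu_E$.

(1) Let $z$ be an eigenvector for $\mu$. If $z|_E\ne0$, then \eqref{eq:intertwine} shows that $\mu$ is an eigenvalue of $H_E$. In that case $\mu=\mu_E$, and $z|_E$ is a multiple of $\varphi_E$. The map $z\mapsto z|_D$ is injective, so $\mu$ is simple.

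Normalize $z$ so that $\hgt(z)\ge0$. If $z|_E\ne0$, we can write $z|_E=\kappa\varphi_E$ and $z_E=\kappa'z$. Taking heights gives $\kappa'>0$. Then
\[
\kappa\sum_{\beta\in E}\varphi_E(\beta)^2=\ip z{z_E}=\kappa'\ip zz>0,
\]
so $\kappa>0$. Hence $z|_E$ is nonnegative for every $E$.

(2) By \eqref{eq:intertwine}, $z|_D$ is an eigenvector of $H_D$ with eigenvalue $\nu$. It is not orthogonal to $\varphi_D$, so $\nu=\mu_D$. If $z'$ is an eigenvector of $A_{N^\rmc}$ with a smaller eigenvalue, then \eqref{eq:intertwine} forces $z'|_D=0$.
\end{proof}

Fix a root $\theta$ of maximal height. It satisfies $\ip\theta{\alpha_s}\ge0$ for all $s\in S$, and hence $\ip\theta\beta\ge0$ for all $\beta\in\Phi^+$.

\begin{lemma}\label{lem:theta}
If $\theta\in N$ and $N^\rmc$ spans $V$, then the component $D$ of $\Gamma(N)$ containing $\theta$ spans $V$.
\end{lemma}

\begin{proof}
Let $U$ be the span of $D$, and let $W'$ be the group generated by the reflections $s_\alpha$ with $\alpha\in D$.

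We first show that the span $U'$ of the orbit $W'\theta$ is $U$. Clearly $U'\subseteq U$. Since $U'$ is $W'$-stable, each root of $D$ lies in $U'$ or is orthogonal to $U'$. Suppose that $\alpha\in D\cap U'$ is adjacent to $\beta$, and let $P$ be their plane. Then $P$ has at least three positive roots, and $N\cap P\subseteq D$. By Lemma~\ref{lem:plane}, $N\cap P$ is a segment in which consecutive roots are not orthogonal. Hence $N\cap P\subseteq U'$, and in particular $\beta\in U'$. As $D$ is connected, $U'=U$.

Next, let $\gamma\in N^\rmc\setminus U$ and $\alpha\in D$, and let $P$ be their plane. A second root of $N\cap P$ would be adjacent to $\alpha$, which would give $P\subseteq U$. Hence $N\cap P=\{\alpha\}$. It follows that $s_\alpha\gamma\in\pm(N^\rmc\setminus U)$, so the set $\pm(N^\rmc\setminus U)$ is $W'$-stable.

Now take $\alpha=\theta$. By Lemma~\ref{lem:plane}(3), $\theta$ is at one end of the list of the $m$ positive roots of $P$. Its inner product with the root at the other end is $-\cos(\pi/m)$, and this must be nonnegative. Thus $m=2$ and $\ip\theta\gamma=0$.

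Consequently $N^\rmc\setminus U$ is orthogonal to $W'\theta$, and hence to $U$. Every root of $N^\rmc$ therefore lies in $U$ or in $U^\perp$, so its reflection preserves $U$. These reflections generate $W$ by Lemma~\ref{lem:span}. Since $V$ is irreducible, $U=V$.
\end{proof}

\begin{proposition}\label{prop:three}
If $\Phi^+=N_1\sqcup N_2\sqcup N_3$ with each $N_i$ an inversion set, then some $N_i$ does not span $V$.
\end{proposition}

\begin{proof}
Suppose that all three sets span $V$. Then $\dim V\ge2$. After relabeling, we may assume that $\theta\in N_1$. Write $A_i:=A_{N_i}$.

The union of any two of the $N_i$ is an inversion set. By Lemma~\ref{lem:mixed}, no plane meets all three of them. By Lemma~\ref{lem:M}, the form $(z,z')\mapsto\ip{A_iz}{A_jz'}$ is symmetric, so the operators $A_i$ commute. Their sum is self-adjoint and commutes with $W$, so it is a scalar.

\smallskip
\emph{Step 1.} Take $N=N_1\sqcup N_2$, and let $D$ be the component of $\theta$ in $\Gamma(N)$. No edge of this graph joins $N_1$ to $N_2$, so $D\subseteq N_1$. By Lemma~\ref{lem:theta}, $D$ spans $V$. By Lemma~\ref{lem:PF}(1), the least eigenvalue of $A_3$ is simple and has an eigenvector $z$ with
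\begin{equation}\label{eq:nonneg}
\ip z\beta\ge0\qquad\text{for all $\beta\in N_1\sqcup N_2$.}
\end{equation}
Since $A_1$ and $A_2$ commute with $A_3$, the vector $z$ is an eigenvector of both.

\smallskip
\emph{Step 2.} Take $N=N_1$, so that $A_{N^\rmc}=A_2+A_3$. Every edge within $D$ from Step 1 is an edge of $\Gamma(N_1)$. Hence the component of $\theta$ in $\Gamma(N_1)$ contains $D$ and spans $V$. By \eqref{eq:nonneg} and Lemma~\ref{lem:PF}(2), $z$ belongs to the least eigenvalue of $A_2+A_3$. This eigenvalue is simple by Lemma~\ref{lem:PF}(1). As $A_1+A_2+A_3$ is a scalar, the largest eigenvalue of $A_1$ is simple, and $z$ is an eigenvector for it.

\smallskip
\emph{Step 3.} Take $N=N_2\sqcup N_3$, so that $A_{N^\rmc}=A_1$. Let $\beta\in N_2$ satisfy $\ip z\beta\ne0$. No edge of $\Gamma(N)$ joins $N_2$ to $N_3$, so the component of $\beta$ lies in $N_2$. By \eqref{eq:nonneg} and Lemma~\ref{lem:PF}(2), $\beta$ is orthogonal to every eigenvector of $A_1$ whose eigenvalue is smaller than that of $z$. By Step 2, these eigenvectors span $z^\perp$. Thus $\beta\in\R z$.

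\smallskip
We have shown that $N_2\subseteq\R z\cup z^\perp$. The reflections in the roots of $N_2$ generate $W$, so the line $\R z$ is $W$-stable. This contradicts the irreducibility of $V$.
\end{proof}

We return to arbitrary irreducible groups and combine the two propositions.

\begin{theorem}\label{thm:full}
Let $(u,v;w)$ be a bipartition in an irreducible Coxeter group $W$. If $\supp(u)=\supp(v)=S$, then $W$ is finite and $\supp(ww_0)\ne S$.
\end{theorem}

\begin{proof}
The group is finite by Proposition~\ref{prop:finite}. Apply Proposition~\ref{prop:three} and Lemma~\ref{lem:span} to $\Phi^+=N(u)\sqcup N(v)\sqcup N(ww_0)$.
\end{proof}

\begin{remark}
In type $A$, Proposition~\ref{prop:three} is a special case of a theorem of Gallai \cite{Gal}: if the edges of a complete graph are colored with three colors and no triangle has all three, then the spanning subgraph of some color is disconnected. For finite Weyl groups, the proposition should be regarded as a variant of the results of \cite{DGOPW}.
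\end{remark}

\section{The classification of bipartitions and the descent identity}\label{sec:classification}

Consider the following operations on bipartitions in standard parabolic subgroups of $W$.

\begin{enumerate}[label={\rm(O\arabic*)}]
\item \emph{Exchange.} From $(u,v;w)$, form $(v,u;w)$.
\item \emph{Product.} Let $J,K\subseteq S$ be disjoint, and suppose that each element of $J$ commutes with each element of $K$. From $(u,v;w)$ in $W_J$ and $(u',v';w')$ in $W_K$, form $(uu',vv';ww')$ in $W_{J\cup K}$.
\item \emph{Translation.} Let $J\subsetneq K\subseteq S$, and let $x\in W_K$ be a $J$-translator. From $(u,v;w)$ in $W_J$, form $(u,vx;wx)$ in $W_K$.
\item \emph{Rotation.} Let $W_K$ be finite with longest element $w_0(K)$. From $(u,v;w)$ in $W_K$, form $(u,\,ww_0(K);\,vw_0(K))$ in $W_K$.
\end{enumerate}

Each operation produces a bipartition. This is clear for (O1) and (O2). It follows from Lemma~\ref{lem:translation} for (O3), and from (F3) for (O4).

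\begin{theorem}\label{thm:classification}
The bipartitions in $W$ are exactly the triples obtained from the bipartition $(e,e;e)$ in $W_\emptyset$ by the operations {\rm(O1)--(O4)}.
\end{theorem}

\begin{proof}
Let $(u,v;w)$ be a bipartition in $W$. We use induction on $|S|$, the case $S=\emptyset$ being trivial.

If $W$ is reducible, then the bipartition is a product of two bipartitions in groups of smaller rank. If $u$ or $v$ has proper support, then by Proposition~\ref{prop:reduction} it comes from a group of smaller rank by (O3), possibly followed by (O1).

In the remaining case, Theorem~\ref{thm:full} shows that $W$ is finite and that $ww_0$ has proper support. The preceding case then applies to the bipartition $(u,ww_0;vw_0)$. Rotating it gives $(u,v;w)$.
\end{proof}

Conjecture~\ref{conj:HP} is the case $\calC=W$ of the next theorem.

\begin{theorem}\label{thm:HP}
Let $(W,S)$ be any Coxeter system, and let $\calC\subseteq W$ be a union of conjugacy classes. If $\{u_1,\ldots,u_k\}$ is a partition of $w$, then
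\[
|\Des_R(w)\cap\calC|=\sum_{i=1}^k|\Des_R(u_i)\cap\calC| .
\]
\end{theorem}

\begin{proof}
Write $d(y):=|\Des_R(y)\cap\calC|$. For $y\in W_K$, the right descent set is the same in $W_K$ as in $W$. Call $d(u)+d(v)-d(w)$ the \emph{defect} of a bipartition $(u,v;w)$.

The defect is unchanged by (O1) and additive under (O2). In the setting of (O3), Lemma~\ref{lem:translation} gives $d(yx)=d(y)+d(x)$ for all $y\in W_J$, so the defect is unchanged. In the setting of (O4), every $y\in W_K$ satisfies
\[
\Des_R(yw_0(K))=w_0(K)\,\bigl(K\setminus\Des_R(y)\bigr)\,w_0(K).
\]
Hence $d(yw_0(K))=|K\cap\calC|-d(y)$, and again the defect is unchanged. By Theorem~\ref{thm:classification}, every bipartition has defect zero.

For a general partition we use induction on $k$, the cases $k\le1$ being trivial. Put $X:=N(u_2)\sqcup\cdots\sqcup N(u_k)$. Then
\[
X=N(w)\cap\bigl(\Phi^+\setminus N(u_1)\bigr)
\quad\text{and}\quad
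\Phi^+\setminus X=\bigcap_{i\ge2}\bigl(\Phi^+\setminus N(u_i)\bigr).
\]
Both sets are closed, being intersections of closed sets. By (F4), $X=N(v)$ for some $v\in W$. Therefore $d(w)=d(u_1)+d(v)$, and the induction hypothesis applies to $v$.
\end{proof}

Translations also detect whether an element can be partitioned at all.

\begin{corollary}\label{cor:criterion}
An element $w$ has a bipartition $(u,v;w)$ with $u,v\ne e$ if and only if $w=yx$ for some $J\subseteq S$, some $y\in W_J\setminus\{e\}$, and some $J$-translator $x\ne e$.
\end{corollary}

\begin{proof}
The ``if'' part is Lemma~\ref{lem:translation}. For the converse, we may assume that $\supp(w)=S$. If $W$ is reducible, take $J$ to be a component of $S$. If $u$ or $v$ has proper support, take $J$ to be that support and use Proposition~\ref{prop:reduction}.

Otherwise, by Theorem~\ref{thm:full}, $W$ is finite and $ww_0\in W_J$ for some $J$ with $|J|=|S|-1$. The shortest element of $W_Jw=W_Jw_0$ is $x=w_0(J)w_0$, which is a $J$-translator different from $e$. Each of $N(u)$ and $N(v)$ contains a simple root, so $N(w)$ meets $\Delta_J$. Hence $w_J\ne e$.
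\end{proof}

\section{Applications to the Bruhat order and to Schubert calculus}\label{sec:applications}

For finite Weyl groups, the two theorems of this section are due to Francone and Ressayre \cite{FR}. Both are trivial in $W_\emptyset$. By Theorem~\ref{thm:classification}, it suffices to check that they are preserved by (O1)--(O4). We will use the fact that the map sending $y$ to the shortest element of $yW_J$ preserves the Bruhat order \cite[Proposition 2.5.1]{BB}.

\subsection{Rigidity in the Bruhat order}

\begin{theorem}\label{thm:Bruhat}
Let $(u,v;w)$ be a bipartition in a Coxeter group $W$. If $g\in W$ satisfies $gu\ge u$, $gv\ge v$, and $gw\le w$, then $g=e$.
\end{theorem}

\begin{proof}
The property is clearly preserved by (O1) and (O2). It is preserved by (O4), because right multiplication by the longest element reverses the Bruhat order.

For (O3), assume the property for $(u,v;w)$ in $W_J$. Let $g\in W_K$ satisfy $gu\ge u$, $gvx\ge vx$, and $gwx\le wx$. Both $vx$ and $wx$ lie in $xW_{J'}$, so both $gvx$ and $gwx$ lie in $gxW_{J'}$. Passing to shortest coset representatives in the last two inequalities, we find that $gxW_{J'}=xW_{J'}$. Hence $g\in W_J$.

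Since $x$ is shortest in $W_Jx$, the subword property shows that $yx\le y'x$ is equivalent to $y\le y'$ for $y,y'\in W_J$. Thus $gv\ge v$ and $gw\le w$, and so $g=e$.
\end{proof}

\subsection{Multiplicity one for Kac--Moody flag varieties}

Let $G/B$ be the complete flag variety of a complex Kac--Moody group with Weyl group $W$. Let $\sigma_a\in H^{2\ell(a)}(G/B,\Z)$, for $a\in W$, be the Schubert basis. Let $R$ be the polynomial ring over $\Z$ in the simple roots $\widehat\alpha_s$ of $G$, with its usual $W$-action.

Given a reduced word $s_1\cdots s_k$ for $y$, put $\widehat\beta_j:=s_1\cdots s_{j-1}\widehat\alpha_{s_j}$ and
\begin{equation}\label{eq:Billey}
\xi^a(y):=\sum\widehat\beta_{j_1}\cdots\widehat\beta_{j_l}.
\end{equation}
The sum runs over the sequences $j_1<\cdots<j_l$ for which $s_{j_1}\cdots s_{j_l}$ is a reduced word for $a$.

We use the following results of Kostant and Kumar and of Billey \cite{KK,Bil}; see \cite[Chapter 11]{Kum}. The value \eqref{eq:Billey} is independent of the reduced word. It vanishes unless $a\le y$, and $\xi^y(y)\ne0$. There are unique $n_{a,b}^c\in R$ such that
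\[
\xi^a\xi^b=\sum_{c\in W}n_{a,b}^c\,\xi^c
\]
as functions on $W$. The polynomial $n_{a,b}^c$ vanishes unless $c\ge a$ and $c\ge b$. It is homogeneous of degree $\ell(a)+\ell(b)-\ell(c)$, and so it vanishes if this number is negative. When the degree is zero, it is the coefficient of $\sigma_c$ in $\sigma_a\sigma_b$. By \eqref{eq:Billey}, for $a,b,c\in W_J$ it can be computed in $W_J$.

In finite type, the next lemma is a case of Richmond's multiplicative formula \cite{Ric}.

\begin{lemma}\label{lem:fiber}
Let $p$ be the shortest element of $pW_J$. If $a,b,c\in W_J$ and $\ell(a)+\ell(b)=\ell(c)$, then $n_{a,pb}^{pc}=n_{a,b}^c$.
\end{lemma}

\begin{proof}
Let $y\in W_J$. Concatenating reduced words for $p$ and $y$ in \eqref{eq:Billey} gives
\[
\xi^h(py)=\sum_{h=h_1h_2}\xi^{h_1}(p)\cdot p\bigl(\xi^{h_2}(y)\bigr)\qquad(h\in W),
\]
where the sum is over length-additive factorizations. A nonzero term has $h_1\le p$ and $h_2\in W_J$. If $h=pq$ with $q\in W_J$, this forces $h_1=p$. Hence $\xi^{pq}(py)=\xi^p(p)\cdot p(\xi^q(y))$.

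Evaluate the expansion of $\xi^a\xi^{pb}$ at $py$. Only the terms $\xi^h$ with $pb\le h\le py$ contribute, and such elements $h$ lie in $pW_J$. After canceling $\xi^p(p)$ and applying $p^{-1}$, we obtain
\[
\sum_{a=a_1a_2}p^{-1}\bigl(\xi^{a_1}(p)\bigr)\,\xi^{a_2}(y)\,\xi^b(y)
=\sum_{q\in W_J}p^{-1}\bigl(n_{a,pb}^{pq}\bigr)\,\xi^q(y)
\]
for all $y\in W_J$. Compare the coefficients of $\xi^c$. Since $n_{a_2,b}^c=0$ when $\ell(a_2)<\ell(a)$, we get $n_{a,b}^c=p^{-1}(n_{a,pb}^{pc})$. As $n_{a,pb}^{pc}$ is a constant, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:Schubert}
If $(u,v;w)$ is a bipartition in the Weyl group of a Kac--Moody group, then the coefficient of $\sigma_{w^{-1}}$ in $\sigma_{u^{-1}}\sigma_{v^{-1}}$ is $1$.
\end{theorem}

\begin{proof}
We have $\ell(u)+\ell(v)=\ell(w)$, so the coefficient is $n_{u^{-1},v^{-1}}^{w^{-1}}$. It is unchanged by (O1), and it is multiplicative under (O2) by \eqref{eq:Billey}. It is unchanged by (O3), by Lemma~\ref{lem:fiber} with $p=x^{-1}$.

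In the setting of (O4), Poincar\'e duality identifies the coefficient with the integral of
\[
\sigma_{u^{-1}}\,\sigma_{v^{-1}}\,\sigma_{(ww_0(K))^{-1}}
\]
over the finite-dimensional flag variety attached to $K$. Rotation interchanges the last two factors, so it leaves the coefficient unchanged.
\end{proof}

\section{Further avenues}\label{sec:further}

\subsection{Elements without nontrivial partitions}
Corollary~\ref{cor:criterion} describes the elements that have no nontrivial partition in terms of parabolic subgroups and translators. It would be interesting to turn this description into an explicit formula for their length generating function, beginning with the affine Weyl groups.

\subsection{Simplicial arrangements}
Inversion sets and descents make sense for the chambers of a simplicial hyperplane arrangement with a chosen base chamber, so the identity of Conjecture~\ref{conj:HP} can be formulated there. Section~\ref{sec:full} relies on an invariant form for which the roots in each mixed plane are equally spaced. We do not know whether the identity holds without such a form.

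\end{document}
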